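\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}
\newtheorem{conj}[theo]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Arbitrary dynamics and strange attractors in the parabolic-parabolic logarithmic Keller--Segel system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the large time behavior of bounded solutions to
\[
\begin{cases}
u_t=\nabla\cdot(\nabla u-ku\nabla\log v)&\mathrm{in}\ \Omega\times(0,\infty),\\
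\tau v_t=\Delta v-v+u&\mathrm{in}\ \Omega\times(0,\infty)
\end{cases}
\]
under Neumann boundary conditions. Fix any $n\ge2$, any $\tau>0$ and any $k>1$ other than $2$. We prove that every flow on a closed manifold appears, up to an arbitrarily small $C^1$ error, on an exponentially attracting invariant manifold of this system, for every mass. Only the smooth bounded domain $\Omega\subset\R^n$ is chosen. In particular, the system has stable periodic solutions and strange attractors although it contains no growth term, and it has no strict Lyapunov functional on general domains. The proof rests on degenerate steady states whose critical mode has negative friction.\\ \\
{\bf Key words:} chemotaxis; logarithmic sensitivity; strange attractor; center manifold\\
{\bf AMS Classification:} 35B40, 35B42, 35K57, 37L10, 92C17.
\end{abstract}

\section{Introduction}
The Keller--Segel system with logarithmic sensitivity is
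\begin{equation}\label{KS}
\begin{cases}
u_t=\nabla\cdot(\nabla u-ku\nabla\log v)&\mathrm{in}\ \Omega\times(0,\infty),\\
\tau v_t=\Delta v-v+u&\mathrm{in}\ \Omega\times(0,\infty),\\
\partial_\nu u=\partial_\nu v=0&\mathrm{on}\ \partial\Omega\times(0,\infty),
\end{cases}
\end{equation}
where $\Omega\subset\R^n$ is a smooth bounded domain. Cells of density $u$ produce a signal $v$ and respond to its relative gradient with strength $k>0$. The mass $\int_\Omega u\,dx$ is conserved, and positive multiples of solutions are solutions.

Much of the literature concerns boundedness. For $\tau=1$, solutions are global and bounded if $k<\sqrt{2/n}$ (\cite{Wi,Fu}), and in convex planar domains also for $k$ slightly above $1$ (\cite{La}). For $\tau=0$ and $n\ge3$, blowup occurs if $k>2n/(n-2)$ (\cite{NS}). Fujie and Senba proposed $n/(n-2)$ as the threshold and proved boundedness below it under conditions on $\tau$ and the domain (\cite{FS18}). In \cite{FS21} they removed such conditions for the local sensing system, whose first equation is $u_t=\Delta(uv^{-k})$ and whose steady states are those of \eqref{KS}.

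Far less is known about what bounded solutions do as $t\to\infty$. If $k\log v$ is replaced by $v$, then
\[
\int_\Omega\Big(u\log u-uv+\frac12|\nabla v|^2+\frac12v^2\Big)dx
\]
is a Lyapunov functional and bounded solutions converge (\cite{FLP}). For \eqref{KS} and its relatives, convergence to a constant is known for weak sensitivity: see \cite{WY}, \cite{AKL} for $\tau=0$, and \cite{DLTW} for local sensing with $k\le1$. Patterns begin at $k>1$, with the spiky steady states of Lin, Ni and Takagi \cite{LNT}. In this range it is natural to ask whether a Lyapunov functional exists and whether bounded solutions approach steady states. To our knowledge both questions have been open. Chaotic solutions have been observed numerically in chemotaxis models with cell growth (\cite{PH}), but \eqref{KS} has no growth term.

We answer both questions in the negative by showing that \eqref{KS} can imitate any finite-dimensional flow. Our hypotheses are the following.
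\begin{description}
\item[(A1)] $n\ge2$, $\tau>0$ and $k\in(1,\infty)\setminus\{2\}$.
\item[(A2)] $M$ is a closed connected smooth manifold, and $\cU$ is a nonempty open subset of the space of $C^1$ vector fields on $M$.
\end{description}
Fix $p_0>n$ and put $\mathcal W=(W^{1,p_0}(\Omega))^2$.

\begin{theo}\label{main}
Assume {\bf (A1)} and {\bf (A2)}. There are a smooth bounded domain $\Omega\subset\R^n$, a field $X\in\cU$ with flow $\Phi_t$, a number $\delta>0$ and a $C^1$ embedding $\iota:M\to\mathcal W$, whose values are positive pairs of unit mass, with the following properties.
\begin{enumerate}
\item[{\bf (i)}] For all $\Lambda>0$ and $x\in M$, the function $t\mapsto\Lambda\iota(\Phi_{\delta t}x)$ is a classical solution of \eqref{KS}.
\item[{\bf (ii)}] There are $C,\omega>0$ and an open set $\mathcal O\subset\mathcal W$ containing all these solutions such that each $(u_0,v_0)\in\mathcal O$ generates a global bounded solution. With $\Lambda=\int_\Omega u_0\,dx$ and a suitable $x\in M$, it satisfies
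\[
\|(u,v)(t)-\Lambda\iota(\Phi_{\delta t}x)\|_{\mathcal W}\le Ce^{-\omega t}\operatorname{dist}\big((u_0,v_0),\Lambda\iota(M)\big)\quad\mbox{for }t\ge1.
\]
\end{enumerate}
\end{theo}

Hyperbolic attractors persist under $C^1$ perturbations, up to orbit equivalence (\cite{KH}). Taking for $\cU$ a small neighborhood of a field which has such attractors, we obtain the next statement.

\begin{coro}\label{cor}
Assume {\bf (A1)}.
\begin{enumerate}
\item[{\bf (i)}] For every $j\in\mathbf N$ there is a domain in which \eqref{KS} has, at each mass, at least $j$ nonstationary periodic orbits that are orbitally asymptotically stable among solutions of that mass.
\item[{\bf (ii)}] Every hyperbolic attractor of a flow on a closed manifold, for instance a suspended Plykin attractor, is orbit equivalent to an attractor of \eqref{KS} at each mass in some domain.
\end{enumerate}
In particular, there are domains in which an open set of initial data generates bounded chaotic solutions. There are also domains in which no functional is nonincreasing along solutions and constant only along steady states.
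\end{coro}

\begin{rema}
The bound $k>1$ is where nonconstant steady states begin, and the theorem covers the whole interval $(1,n/(n-2))$ apart from $k=2$. We do not treat $k=2$; an exact identity obstructs the construction there (Section \ref{sec:dis}).
\end{rema}

\begin{rema}
The domains consist of chambers joined by thin channels, and the attractors are small and slow. The theorem gives no information on convex domains or on the blowup threshold.
\end{rema}

The starting point is that steady states of \eqref{KS} are critical points of an energy. Near a degenerate one, the flow on the center manifold has the form
\begin{equation}\label{form}
\Gamma\dot x=\nabla\Psi(x),
\end{equation}
where $-\Psi$ is the reduced energy. We call the matrix $\Gamma$ the \emph{friction}. If it is symmetric and positive definite, \eqref{form} is a gradient flow. The main observation, Lemma \ref{dev}, is that the friction of a critical mode can be \emph{negative} while all other modes are stable. Section \ref{sec:cubic} shows that \eqref{form} with indefinite $\Gamma$ and cubic $\Psi$ contains every flow. In Section \ref{sec:net} we combine modes of both signs in a network version of \eqref{KS}. In Section \ref{sec:dom} the network is turned into a domain, and Section \ref{sec:proof} completes the proof.

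Several ideas come from earlier work. Realizing vector fields in parabolic equations goes back to Pol\'a\v{c}ik \cite{Po}; see also Dancer and Pol\'a\v{c}ik \cite{DP} and Vakulenko \cite{Va}. There the nonlinearity, coefficients or sources are designed, whereas here the equations are given. Reductions in domains with thin channels are due to Morita and Jimbo \cite{MJ}, among others. Transferring a multiple eigenvalue from a graph to a domain by transversality is the method of Colin de Verdi\`ere \cite{CdV}. Gradient flows of indefinite metrics arise in circuit theory (\cite{BM,Sm}).

\section{Preliminaries}
We assume {\bf (A1)} and {\bf (A2)} until Section \ref{sec:dis}. For $D>0$ let $A=-D\Delta$ and $A_v=-D\nabla\cdot(v^k\nabla\,\cdot\,)$, with Neumann conditions. The system
\begin{equation}\label{KS2}
u_t=-A_v\phi,\qquad \tau v_t=-(1+A)v+u,\qquad \phi=uv^{-k},
\end{equation}
in $\Omega$ is \eqref{KS} in the dilated domain $D^{-1/2}\Omega$. At a positive steady state $\phi$ is constant, and we normalize it to $1$. Then
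\[
Av=g(v),\qquad g(s):=s^k-s .
\]
Put $H=A-g'(v)$. In terms of perturbations $(\psi,\eta)$ of $(\phi,v)$, the linearized eigenvalue problem is
\begin{equation}\label{EV}
\lambda(v^k\psi+kv^{k-1}\eta)+A_v\psi=0,\qquad (\tau\lambda+H)\eta=v^k\psi .
\end{equation}
Let $\cK=\ker H$ and $d=\dim\cK$. Since $Hv=(1-k)v^k$, the solutions for $\lambda=0$ are spanned by $\{0\}\times\cK$ and $(1-k,v)$. With $\la\cdot,\cdot\ra$ the $L^2$ product, define on $\cK$ the cubic form and the friction
\begin{equation}\label{GQ}
\begin{split}
Q(\eta)&=\tfrac16\la g''(v),\eta^3\ra,\\
\Gamma(\zeta,\eta)&=\tau\la\zeta,\eta-\mu v\ra+\la v^k\zeta,A_v^{-1}(kv^{k-1}\eta-\mu v^k)\ra ,
\end{split}
\end{equation}
where $\mu=\la\eta,1\ra/\la v,1\ra$. Both $v^k\zeta$ and $kv^{k-1}\eta-\mu v^k$ have mean zero, so $\Gamma$ is well defined.

\medskip
We need discrete versions of these objects. A \emph{network} is a finite connected simple graph with \emph{conductances} $\kappa_{ij}>0$ on the edges and \emph{levels} $v_i\in(0,\infty)\setminus\{1\}$ at the vertices. It is either \emph{closed}, or \emph{pinned} at one vertex, the \emph{terminal}, where all perturbations are required to vanish. At every other vertex we require the \emph{volume}
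\begin{equation}\label{vol}
m_i:=\frac1{g(v_i)}\sum_j\kappa_{ij}(v_i-v_j)
\end{equation}
to be positive. Let $\la\zeta,\eta\ra=\sum m_i\zeta_i\eta_i$ and $(A\eta)_i=m_i^{-1}\sum_j\kappa_{ij}(\eta_i-\eta_j)$, so that \eqref{vol} says $Av=g(v)$. Define $A_v$ like $A$, with the conductances $\kappa_{ij}a(v_i,v_j)$, where
\[
a(s,t)=\Big(\int_0^1(s+\theta(t-s))^{-k}d\theta\Big)^{-1}=\frac{(k-1)(t-s)}{s^{1-k}-t^{1-k}} .
\]
Then $H$, $\cK$, $d$, \eqref{EV} and \eqref{GQ} make sense, with $\mu:=0$ for pinned networks.

In matrix computations we multiply the $i$th row by $m_i$, so that $A$, $A_v$ and $H$ become symmetric matrices. The \emph{eigenvalues} of the network are the zeros, counted with multiplicity, of the determinant $P(\lambda)$ of \eqref{EV}. Eliminating $\psi$ gives
\begin{equation}\label{P}
P(\lambda)=\det(\lambda mv^k+A_v)\det(H+\lambda T(\lambda)),
\end{equation}
where $m=\operatorname{diag}(m_i)$ and
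\[
T(\lambda)=\tau m+mv^k(\lambda mv^k+A_v)^{-1}kmv^{k-1}.
\]
For pinned networks $\Gamma=T(0)|_\cK$. Zero is an eigenvalue of multiplicity at least $d$ in the pinned case, and at least $d+1$ in the closed case. A network is called \emph{regular} if:
\begin{description}
\item[(N1)] it has exactly $d$ (pinned case) or $d+1$ (closed case) eigenvalues with $\re\lambda\ge0$;
\item[(N2)] when the conductances vary, with fixed levels and with volumes given by \eqref{vol}, the first variations of $H$ restrict to all quadratic forms on $\cK$.
\end{description}
A regular network with $d=0$ is called \emph{stable}.

\begin{lemm}\label{bound}
For domains and networks, every eigenvalue with $\re\lambda\ge0$ satisfies $|\lambda|\le C$, where $C$ depends only on $k$, $\tau$, $\min v$ and $\max v$.
\end{lemm}
\begin{proof}
Let $\lambda\ne0$. We have $|\lambda s+t|\ge|\lambda|s$ for $s,t\ge0$. Testing \eqref{EV} with $\bar\psi$ and $\bar\eta$ therefore gives $\|\psi\|\le C\|\eta\|$ and $\tau|\lambda|\|\eta\|\le C(\|\eta\|+\|\psi\|)$.
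\end{proof}

Thus no eigenvalue can enter the right half plane from infinity in the limits taken below. The next lemma keeps a kernel alive under perturbation.

\begin{lemm}\label{tune}
Let $S(p,\delta)$ be symmetric matrices such that $S$ and $\partial_pS$ are continuous. Suppose that the matrices $\partial_pS(p_*,0)\dot p$ restrict to all quadratic forms on $\ker S(p_*,0)$. Then there is $p(\delta)\to p_*$ as $\delta\to0$ such that $\ker S(p(\delta),\delta)$ has the same dimension as $\ker S(p_*,0)$ and converges to it.
\end{lemm}
\begin{proof}
The Schur complement of $S$ onto $\ker S(p_*,0)$ vanishes at $(p_*,0)$, and its $p$-derivative there is onto. Apply the implicit function theorem.
\end{proof}

We say that a $C^1$ vector field $F$ on an open subset of $\R^d$ \emph{realizes} $\cU$ if there are a $C^1$ embedding $\iota$ of $M$ and a smooth map $\pi$ from a neighborhood of $\iota(M)$ to $M$ such that $\pi\circ\iota=\mathrm{id}$, the manifold $\iota(M)$ is invariant and normally attracting, and $(D\pi\,F)\circ\iota\in\cU$. Normally attracting means normally hyperbolic with trivial unstable bundle. This notion does not depend on coordinates. We use three classical facts (\cite{Fe71,Fe79,HPS}).
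\begin{description}
\item[(F1)] If $F$ realizes $\cU$, so does every field that is $C^1$ close to $F$ near $\iota(M)$.
\item[(F2)] Consider a smooth system $\dot x=F_1(x,y,\ep)$, $\ep\dot y=F_2(x,y,\ep)$. Suppose that $F_2(x,y_0(x),0)=0$ and that the eigenvalues of $\partial_yF_2$ at these points have negative real parts. If $F_1(x,y_0(x),0)$ realizes $\cU$, so does the full system for small $\ep>0$.
\item[(F3)] Orbits starting near $\iota(M)$ converge exponentially to orbits in $\iota(M)$, with a prefactor proportional to their initial distance from $\iota(M)$.
\end{description}

Finally we recall the center manifold theorem; see \cite{Si94,Si95} for existence, smoothness and attractivity, and \cite{LPS,JLS} for tracking. The parameter is treated as an additional variable with $\dot p=0$.

\begin{prop}\label{CM}
Consider a quasilinear parabolic system with Neumann conditions in a smooth bounded domain. Let its coefficients be smooth, also in a parameter $p$, and let its diffusion matrix be triangular with positive diagonal. Suppose that $\bar Z$ is a steady state for $p=\bar p$, and that $0$ is the only spectral point of the linearization with $\re\lambda\ge0$.

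Then for $p$ near $\bar p$ there is a locally invariant manifold near $\bar Z$. It is a graph over the generalized kernel, jointly $C^4$ in the base point and $p$, and tangent to the generalized kernel at $(\bar Z,\bar p)$. A solution starting near $\bar Z$ at distance $d_0$ from the manifold stays, for $t\ge1$, within $Cd_0e^{-\omega t}$ of a solution on the manifold which starts within $Cd_0$ of it. This holds as long as the latter solution remains in a fixed neighborhood of $\bar Z$.
\end{prop}

\section{Cubic systems with indefinite friction}\label{sec:cubic}
Let $\Gamma$ be a nondegenerate bilinear form and $Q$ a cubic form on $\R^d$. We call $(\Gamma,Q)$ \emph{admissible} if there are a quadratic form $\Psi_2$ and a linear form $\Psi_1$ such that
\begin{equation}\label{cub}
\Gamma\dot x=\nabla(Q+\Psi_2+\Psi_1)
\end{equation}
realizes $\cU$. Admissibility is invariant under linear changes of variables, and it is an open condition by {\bf (F1)}.

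\begin{prop}\label{adm}
There is an admissible pair with $\Gamma$ symmetric.
\end{prop}

We first allow the friction to depend on $x$.

\begin{lemm}\label{metric}
On some open subset of a Euclidean space there are a smooth function $W$ and a smooth field $G$ of invertible symmetric matrices such that $G^{-1}\nabla W$ realizes $\cU$.
\end{lemm}
\begin{proof}
Embed $M$ in some $\R^d$, and extend a smooth element of $\cU$ to a tubular neighborhood with strong normal contraction. The resulting field $Y$ realizes $\cU$. By {\bf (F1)} we may assume, after shrinking the neighborhood, that $Y$ has finitely many zeros $z$, and that $Y=B_z(x-z)$ near each of them with $B_z$ invertible.

Every real matrix is conjugate to its transpose by a real symmetric matrix. So there are invertible symmetric $S_z$ with $S_zB_z$ symmetric. Choose a smooth function $W_0$ and a smooth symmetric $S_0$ which near each $z$ equal $\frac12(x-z)\cdot S_zB_z(x-z)$ and $S_z$. For $\alpha\neq0$ the symmetric matrix
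\[
\Theta(\alpha,\beta)=\frac{\alpha\beta^T+\beta\alpha^T}{|\alpha|^2}-\frac{(\alpha\cdot\beta)\alpha\alpha^T}{|\alpha|^4}
\]
maps $\alpha$ to $\beta$. Hence $S=S_0+\Theta(Y,\nabla W_0-S_0Y)$ is smooth, equals $S_z$ near $z$, and satisfies $SY=\nabla W_0$. Let $\theta(x)$ be smooth, zero near the points $z$, and nonzero wherever $S$ is singular.

By {\bf (F2)}, the field $\tilde Y(x,\zeta)=(Y(x),-\lambda\zeta)$, $\zeta\in\R^d$, realizes $\cU$ for large $\lambda$. Put
\[
G_0=\begin{pmatrix}S&\theta I\\ \theta I&-S\end{pmatrix},\qquad W=W_0+\theta\,\zeta\cdot Y+\frac\lambda2\zeta\cdot S\zeta .
\]
The matrix $G_0$ is invertible, since $G_0^2$ is block diagonal with blocks $S^2+\theta^2I$. The vector $\beta=\nabla W-G_0\tilde Y$ vanishes for $\zeta=0$, and also for $x$ near the points $z$. Therefore $G=G_0+\Theta(\tilde Y,\beta)$ is smooth, is invertible near $\{\zeta=0\}$, and satisfies $G\tilde Y=\nabla W$.
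\end{proof}

\begin{proof}[Proof of Proposition \ref{adm}]
Take $G(x)$ and $W(x)$ from Lemma \ref{metric}. The quadratic form $G$ is a finite sum of terms $c(x)\,(d\ell)^2$ with $\ell$ linear, and
\[
c\,(d\ell)^2=d(c\ell)\,d\ell-dc\,d(\ell^2/2).
\]
Adding and subtracting $|dx|^2$, we find a smooth map $f$ and a constant invertible symmetric matrix $\Gamma_2$ such that $\Gamma=|dx|^2+\Gamma_2(dy,dy)$ induces $G$ on the graph $y=f(x)$. In the coordinates $x$ and $e=y-f(x)$,
\[
\Gamma=\begin{pmatrix}G&B^T\\ B&\Gamma_2\end{pmatrix},\qquad B=\Gamma_2Df(x),
\]
and $\Sigma(x)=\Gamma_2-BG^{-1}B^T$ is invertible. Consider the $\Gamma$-gradient flow of $W(x)-\frac1{2\ep}e\cdot\Sigma(x)e$. With $e=\ep\tilde e$ it reads
\[
\ep\dot{\tilde e}=-\tilde e-\Sigma^{-1}BG^{-1}\nabla W+O(\ep),\qquad
\dot x=G^{-1}(\nabla W-B^T\ep\dot{\tilde e})+O(\ep).
\]
By {\bf (F2)} it realizes $\cU$ for small $\ep$. Renaming the variables, we have a system $\Gamma\dot x=\nabla W(x)$ with constant symmetric $\Gamma$. By {\bf (F1)} and the Weierstrass theorem we may take $W$ to be a polynomial.

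Suppose that $W=W_1+x_ix_jr(x)$, where $x_ix_jr(x)$ is a term of top degree and this degree is at least $4$. Introduce two scalar variables $y,y'$ with friction $-2\ep\,dy\,dy'$, and use the potential $W_1+yr(x)+y'(y-x_ix_j)$. The new equations are
\[
\ep\dot y=-(y-x_ix_j),\qquad \ep\dot y'=-(y'+r(x)).
\]
On $y=x_ix_j$, $y'=-r(x)$ the equation for $x$ is the original one, so {\bf (F2)} applies. This step removes one term of top degree. After finitely many steps the potential has degree at most three.
\end{proof}

Next we bring this pair into a form that a planar network can produce. A \emph{model} consists of a diagonal matrix $\sigma$ of signs $\sigma_i=\pm1$, real numbers $q_i$ and a symmetric matrix $J$. Its graph has an edge $ij$ when $i\ne j$ and $J_{ij}\ne0$, and the sign of the edge is that of $J_{ij}$. The model is \emph{regular} if:
\begin{description}
\item[(M1)] $\sigma J$ has exactly $\dim\ker J$ eigenvalues with nonnegative real part;
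\item[(M2)] the squares $x_i^2$ with $\sigma_i=-1$ span the quadratic forms on $\ker J$;
\item[(M3)] the restriction of $(\sum\sigma_ix_i^2,\sum q_ix_i^3)$ to $\ker J$ is admissible.
\end{description}
By Lemma \ref{tune} we have the following stability property.
\begin{description}
\item[(S)] After a small change of $q$ and $J$, a regular model can be made regular again by changing only the diagonal of $J$.
\end{description}

\begin{lemm}\label{model}
There is a regular model whose graph is planar with positive edges, and in which $q_i\in\{0,1\}$, with $q_i=0$ whenever $\sigma_i=-1$. Moreover, any edge of such a model can be subdivided into three by two new indices with $\sigma=-1$ and $q=0$, keeping all these properties.
\end{lemm}
\begin{proof}
Take $(\Gamma,Q)$ from Proposition \ref{adm}. Write $Q=\sum\ell_i^3$ with linear forms $\ell_i$, and give these indices $\sigma_i=q_i=1$. Add forms with $\sigma_i=-1$, $q_i=0$ whose squares span all quadratic forms. Add further forms with $q_i=0$ and suitable signs so that $\sum\sigma_i\ell_i^2=\Gamma$. Let $\Pi$ be the $\sigma$-orthogonal projection onto the range of $(\ell_i)_i$, which exists since $\Gamma$ is nondegenerate. Then $J=\sigma(\Pi-I)$ is symmetric and $\sigma J=\Pi-I$. This is a regular model.

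Given a vector $c$ and a sign $s$, add an index $h$ with $\sigma_h=s$, $q_h=0$, and define the quadratic form
\[
J'(x,x_h)=J(x)-s\,(x_h/\ep-s\,c\cdot x)^2 .
\]
Then $J'_{hi}=c_i/\ep$ and $J'_{ij}=J_{ij}-sc_ic_j$. The new kernel is $\{x\in\ker J,\ x_h=\ep s\,c\cdot x\}$. Eliminating $x_h$ from the eigenvalue problem shows that, as $\ep\to0$, all eigenvalues but one converge to those of $\sigma J$. By the trace, the last one is $-\ep^{-2}+O(1)$. So the new model is regular for small $\ep$. We use this operation in three ways.

{\bf (a)} Let $J_{ij}<0$. Take $s=-1$ and $c$ supported in $\{i,j\}$, with $c_i,c_j>0$ and $c_ic_j=-J_{ij}$. The edge is replaced by a path of two positive edges.

{\bf (b)} Let $J_{ij}>0$. Take $s=-1$, $c_i>0>c_j$ and $c_ic_j=-J_{ij}$, and then apply {\bf (a)} to the edge $hj$. This is the subdivision in the statement.

{\bf (c)} Make all edges positive by {\bf (a)}, and draw the graph in the plane with finitely many simple crossings. By {\bf (b)} we may assume that each crossing is between two short edges, say $12$ and $34$, with their own endpoints. Take $s=1$ and $c_1,\dots,c_4>0$ with $c_1c_2=J_{12}$ and $c_3c_4=J_{34}$, the other entries being zero. The two edges are replaced by a star centered at the crossing, surrounded by the negative edges $13$, $32$, $24$, $41$. Apply {\bf (a)} to these four. This removes the crossing and creates no new one.
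\end{proof}

\section{Construction of a network}\label{sec:net}
\begin{prop}\label{net}
There is a closed regular planar network whose pair $(\Gamma,Q)$ is admissible.
\end{prop}

The proof uses three lemmas. \emph{Scaling} a network by $b>0$ means multiplying all conductances, and hence all volumes, by $b$. This does not change the eigenvalues.

\begin{lemm}\label{glue}
Let $\cG$ be a pinned regular network, and let $\cG_0$ be a stable network with a non-terminal vertex $o$ at the level of the terminal of $\cG$. Scale $\cG_0$ by $L$ and identify $o$ with the terminal of $\cG$. For large $L$, a small change of the conductances of $\cG$ makes the union regular. It has the same $d$ as $\cG$, and its pair $(\Gamma,Q)$ tends to that of $\cG$ as $L\to\infty$.
\end{lemm}
\begin{proof}
The volume of $o$ changes only by $O(1)$, so it stays positive. The block of $H$ belonging to $\cG_0$ is $LH_0+O(1)$ with $H_0$ invertible. Eliminating it leaves the matrix $H$ of $\cG$ up to an error $O(1/L)$, which is smooth in the conductances. By {\bf (N2)} and Lemma \ref{tune} we can keep a kernel of dimension $d$. Its normalized elements converge on $\cG$ and are $O(1/L)$ on $\cG_0$. Hence $Q$ converges and {\bf (N2)} persists.

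Divide the rows of \eqref{EV} belonging to $\cG_0$ by $L$. The matrix tends to a block triangular one whose diagonal blocks are those of $\cG$ and $\cG_0$. Together with Lemma \ref{bound} this gives {\bf (N1)}.

Finally, $\mu=O(1/L)$ in \eqref{GQ}, and $m(kv^{k-1}\eta-\mu v^k)$ is bounded at every vertex. Let $\psi=A_v^{-1}(kv^{k-1}\eta-\mu v^k)$, normalized by $\psi_o=0$ in the closed case. Then $\psi=O(1/L)$ on $\cG_0$, and on $\cG$ it tends to the corresponding function for the pinned network. The vertices of $\cG_0$ contribute $O(1/L)$ to $\Gamma$, so $\Gamma$ converges.
\end{proof}

\begin{lemm}\label{ground}
A closed network with two vertices, of levels $s<1<t$, has at least two eigenvalues with negative real part. It is stable if $g'(s)\le0$.
\end{lemm}
\begin{proof}
Scale so that $\kappa=1/(t-s)$. The volumes are then $1/|g(s)|$ and $1/g(t)$. The totals of the perturbations of $u$ and $v$ give the eigenvalues $0$ and $-1/\tau$. When both totals vanish, the amounts of cells and of signal added at the upper vertex evolve with the matrix
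\[
\begin{pmatrix}-\beta(s^{1-k}-t^{1-k})&\beta k(t^{k-1}-s^{k-1})\\[1mm] \dfrac1\tau&-\dfrac{t^k-s^k}{\tau(t-s)}\end{pmatrix},\qquad \beta=\kappa a(s,t).
\]
Its trace is negative. Its determinant has the sign of $\frac{t^k-s^k}{t-s}-k(st)^{k-1}$, which is positive if $ks^{k-1}\le1$.
\end{proof}

A \emph{device} is a pinned network which is a path starting at the terminal and satisfies {\bf (N1)} with $d=1$. The neighbor of the terminal is the \emph{port}, and the edge between them, of conductance $\rho$, is the \emph{supply edge}. A nonzero $\eta\in\cK$ does not vanish at the port, since otherwise it would vanish along the whole path. The \emph{sign} of the device is the sign of $\Gamma(\eta,\eta)$.

We shall use the function
\[
N(s)=s-\frac{g(s)}{g'(s)}=\frac{(k-1)s^k}{g'(s)},\qquad N'=\frac{gg''}{(g')^2}.
\]
On $\{g'>0\}$ it decreases from $\infty$ to $N(1)=1$ and then increases to $\infty$. On $\{g'<0\}$ it is negative. If the terminal has level $V$ and the port has level $s$, then \eqref{vol} gives
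\begin{equation}\label{drho}
\partial_\rho H(\eta,\eta)=\frac{g'(s)}{g(s)}\,(V-N(s))\,\eta_{\rm port}^2 .
\end{equation}

\begin{lemm}\label{dev}
For some $V>1$ there are two devices with terminal level $V$:
\begin{enumerate}
\item[{\bf (i)}] a positive device with one non-terminal vertex, for which $Q(\eta)>0$ when $\eta>0$, and for which $H$ has nonzero derivative with respect to the level of that vertex;
\item[{\bf (ii)}] a negative device whose port has level below $V$, and for which \eqref{drho} is nonzero.
\end{enumerate}
\end{lemm}
\begin{proof}
{\bf (i)} Let $V>1$ be arbitrary. Take $\rho=1$ and a level $s>V$. Then $m=(s-V)/g(s)>0$ and $H=g'(s)(V-N(s))/g(s)$. This has a simple zero at the solution $s>1$ of $N(s)=V$, which does exceed $V$. There
\[
P(\lambda)=\lambda\big\{\tau m(\lambda ms^k+a(s,V))+km^2s^{2k-1}\big\},
\]
so {\bf (N1)} holds. Clearly $T(0)>0$ and $g''(s)>0$.

\medskip
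{\bf (ii)} We use a path with port $1$ and end vertex $2$, and write $g_i'=g'(v_i)$. Choose $v_2<1$ with $g_2'>0$, and put $z=N(v_2)>1$. Let $v_1>z$ and the terminal level $V$ be such that
\[
\theta:=\frac{N(v_1)-z}{V-z}\in(0,1).
\]
Set $\eta_i=v_i-z$, so that $\eta_2<0<\eta_1$, and take
\[
\kappa=\kappa_{12}=\frac1{v_1-v_2},\qquad \rho=\frac\theta{(1-\theta)\eta_1}.
\]
Then \eqref{vol} gives the positive volumes
\[
m_1=\frac1{(1-\theta)g_1'\eta_1},\qquad m_2=-\frac1{g_2'\eta_2},
\]
and substitution shows $H\eta=0$. Consequently $H_{12}=-\kappa$, $H_{11}=\kappa\eta_2/\eta_1<0$ and $H_{22}=\kappa\eta_1/\eta_2<0$. Since $N(v_1)\ne V$, the quantity \eqref{drho} is nonzero. By \eqref{P}, $P(0)=0$ and
\[
P'(0)=\det A_v\cdot\operatorname{tr}H\cdot\frac{\Gamma(\eta,\eta)}{\eta_1^2+\eta_2^2},
\]
so $\Gamma(\eta,\eta)<0$ if and only if $P'(0)>0$. It therefore suffices to arrange that
\begin{equation}\label{goal}
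P'(0)>0\quad\mbox{and $P$ has two zeros with negative real part.}
\end{equation}
Indeed, $P$ is a real quartic with positive leading coefficient. If $P'(0)>0$, the product of its three nonzero zeros is negative. Under \eqref{goal} the third of them thus also has negative real part.

Write $\beta_0=\rho a(v_1,V)$ and $\beta_1=\kappa a(v_1,v_2)$ for the conductances of $A_v$. For vectors $\alpha,\alpha'$ we have
\[
\alpha\cdot A_v^{-1}\alpha'=\frac{(\alpha_1+\alpha_2)(\alpha_1'+\alpha_2')}{\beta_0}+\frac{\alpha_2\alpha_2'}{\beta_1}.
\]
Moreover
\[
\sum m_iv_i^k\eta_i=\frac{\theta V}{(k-1)(1-\theta)},\qquad
\sum km_iv_i^{k-1}\eta_i=\frac{\theta+1/g_1'}{1-\theta}-\frac1{g_2'} .
\]
Hence
\begin{equation}\label{fric}
\begin{split}
\Gamma(\eta,\eta)={}&\tau\sum m_i\eta_i^2+\frac{km_2^2v_2^{2k-1}\eta_2^2}{\beta_1}\\
&+\frac{V\eta_1}{(k-1)a(v_1,V)}\Big(\frac{\theta+1/g_1'}{1-\theta}-\frac1{g_2'}\Big).
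\end{split}
\end{equation}

{\bf Case $k>2$.} We first take a low terminal level $V=V_0<1$. For small $\theta\ge0$, define $v_1>1$ by $N(v_1)=(1-\theta)z+\theta V_0$. At $\theta=0$, the level $v_1>z$ and the first two terms of \eqref{fric} do not depend on $V_0$. The last bracket is negative, since $g_1'>g_2'$. Because $k>2$,
\[
\frac{V_0}{a(v_1,V_0)}=\frac{V_0^{2-k}-V_0v_1^{1-k}}{(k-1)(v_1-V_0)}\to\infty\quad\mbox{as }V_0\to0 .
\]
Fix $V_0$ so small that $g'(V_0)<0$ and that the right-hand side of \eqref{fric} is negative at $\theta=0$. Then $\Gamma(\eta,\eta)<0$ for small $\theta>0$. As $\theta\to0$ we have $\rho\to0$, so $P$ tends to the determinant of a closed network with two vertices. By Lemma \ref{ground}, \eqref{goal} holds for small $\theta$. We obtain a regular negative device with terminal level $V_0$.

Now let $\cG_0$ be a single vertex of level $V_0$ joined to a terminal of level $V=2$. Its volume and its $H$ are positive, so its quadratic $P$ has positive coefficients and $\cG_0$ is stable. Lemma \ref{glue} produces a negative device with terminal level $V$ and port level $V_0<V$. Since $N(V_0)<0$, \eqref{drho} is nonzero.

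\medskip
{\bf Case $1<k<2$.} Fix $v_2$ so that $0<g_2'<k/(\tau(k-1)^2)$, and let $v_1$ be large. As $V\to\infty$ we have $\theta\to0$, $\rho\to0$ and
\[
\beta_0\to(k-1)v_1^{k-1}\frac{N(v_1)-z}{\eta_1},
\]
so $P$ converges. It is enough to check \eqref{goal} for this limit. There, as $v_1\to\infty$,
\begin{gather*}
\beta_0\sim\frac{(k-1)^2}kv_1^{k-1},\qquad \beta_1\to\beta:=(k-1)v_2^{k-1},\qquad m_1\sim\frac{v_1^{-k}}k,\\
H_{11}=O(v_1^{-2}),\qquad H_{12}\sim-v_1^{-1},\qquad H_{22}\to-m_2g_2' .
\end{gather*}
Fix $\lambda>0$, and put $w=\lambda m_2v_2^k+\beta$ and $c=\frac\tau k+\frac1{(k-1)^2}$. Then $\det(\lambda mv^k+A_v)\sim\beta_0w$, and
\begin{gather*}
T_{11}\sim cv_1^{-k},\qquad T_{12}\sim\frac{\beta km_2v_2^{k-1}}{(k-1)^2w}\,v_1^{1-k},\\
T_{21}=O(v_1^{-k}),\qquad T_{22}\to\tau m_2+\frac{km_2^2v_2^{2k-1}}w .
\end{gather*}
Since $1<k<2$, both $v_1^{-2}$ and $v_1^{1-2k}$ are $o(v_1^{-k})$. Therefore
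\[
\det(H+\lambda T)=\lambda T_{11}(H_{22}+\lambda T_{22})-\lambda H_{12}T_{12}+o(v_1^{-k}).
\]
Using $kv_2^{k-1}=1+g_2'$, we find
\[
\frac{v_1^kP(\lambda)}{\beta_0m_2}\to\lambda\Big\{c\tau m_2v_2^k\lambda^2+c(\tau\beta+m_2v_2^k)\lambda+\beta\Big(\frac1{(k-1)^2}-\frac{\tau g_2'}k\Big)\Big\}.
\]
The degrees are bounded, so the coefficients converge. The quadratic in braces has positive coefficients. Thus \eqref{goal} holds if we fix a large $v_1$ and then a large $V>v_1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{net}]
Take the model $(\sigma,q,J)$ of Lemma \ref{model}, drawn in the plane. We assign a device to each index, couple the devices weakly, and connect all of them to one terminal without crossings.

\medskip
{\bf Step 1: the graph.} Choose a spanning tree of the dual graph, rooted at the outer face. Each face $F$ other than the root is separated from its parent by an edge. Subdivide this edge as in Lemma \ref{model}, and call the two new indices $F'$ and $F''$. Put a \emph{supply vertex} $s_F$ at the midpoint of $F'F''$. For the root, let $s_F$ be a point of the outer face; this will be the terminal. To each index $i$ assign a face $F(i)$ adjacent to it, with $F(F')=F(F'')=F$. All vertices $s_F$ have level $V$.

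At the point $i$ place the port of a device of sign $\sigma_i$, scaled by $b_i$, and attach its supply edge to $s_{F(i)}$. Join each non-root $s_F$ to the supply vertex of the parent face, with conductance $1/(\delta r_F)$. For each edge $ij$ of the model other than the edges $F'F''$, join the two ports with conductance $\delta\kappa_{ij}$. The new edges inside a face $F$ form a star centered at $s_F$, and the rest of each device is a pendant path. So the graph is planar.

\medskip
{\bf Step 2: the constants.} Normalize the kernel vector $\eta^i$ of the $i$th device by $\Gamma(\eta^i,\eta^i)=\sigma_i$ and $\eta^i_{\rm port}>0$. Then
\[
\hat q_i:=Q(\eta^i)=q^{\pm}b_i^{-1/2},\qquad \pi_i:=\rho_i\eta^i_{\rm port}=\pi^\pm b_i^{1/2},
\]
where $\pm$ is the sign $\sigma_i$, and the constants satisfy $q^+>0$, $\pi^\pm>0$. If $q_i=1$, choose $b_i$ so that $\hat q_i=1$. For the other indices not of the form $F'$ or $F''$, fix $b_i$ large. Finally put
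\[
b_{F'}=b_{F''}=L^{1/\operatorname{depth}(F)},\qquad r_F=\frac{J_{F'F''}}{\pi_{F'}^2},\qquad \kappa_{ij}=\frac{J_{ij}}{\eta^i_{\rm port}\eta^j_{\rm port}} .
\]
Define the quadratic form
\[
\hat J(x)=\sum_{ij}2J_{ij}x_ix_j+\sum_Fr_F\Big(\sum_{F(i)\succeq F}\pi_ix_i\Big)^2 .
\]
The first sum is over the edges other than $F'F''$, the second is over the non-root faces, and $F(i)\succeq F$ means that $F(i)$ is $F$ or a descendant of $F$. As $L\to\infty$, the term belonging to $F$ tends to $J_{F'F''}(x_{F'}+x_{F''})^2$. So $\hat q$ and the off-diagonal part of $\hat J$ are as close as we like to those of the model. By {\bf (S)} there is a regular model $(\sigma,\hat q,J^*)$ such that $J^*-\hat J$ is diagonal.

By \eqref{vol}, the volume of $s_F$ is $g(V)^{-1}\sum_{F(i)=F}\rho_i(V-v^i_{\rm port})$. For large $L$ the terms of $F'$ and $F''$ dominate, and they are positive by Lemma \ref{dev} {\bf (ii)}. We now fix $L$. All volumes are then positive for small $\delta$.

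\medskip
{\bf Step 3: the limit $\delta\to0$.} In each negative device change $\rho_i$ by $\delta p_i$, and in each positive device change the level by $\delta p_i$. Eliminate from $H$ first the supply vertices, whose block is $\delta^{-1}$ times the Dirichlet Laplacian of the tree plus $O(1)$. Then eliminate a complement of the vectors $\eta^i$. The resulting Schur complement, in the coordinates $\sum x_i\eta^i$, is
\[
-\delta\big(J(p)+O(\delta)\big),\qquad J(p)=\hat J+\operatorname{diag}(c_i+c_i'p_i),
\]
with an error that is smooth in $(p,\delta)$. Here the two sums in $\hat J$ come from the edges between ports and from the inverse of the tree Laplacian. The remaining first-order terms, including those from the changes of the volumes, are diagonal. By Lemma \ref{dev}, $c_i'\ne0$. Thus $J(p_*)=J^*$ for some $p_*$. By {\bf (M2)} and Lemma \ref{tune} there is $p(\delta)\to p_*$ for which $\dim\ker H=\dim\ker J^*=:d$.

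The kernel converges to $\{\sum x_i\eta^i:x\in\ker J^*\}$, and its elements are $O(\delta)$ at the supply vertices. Also $(\lambda mv^k+A_v)^{-1}$ converges, for $\lambda$ near $0$, to the direct sum of the corresponding matrices of the devices, extended by zero. Hence $(\Gamma,Q)$ tends to the pair in {\bf (M3)}, and is admissible for small $\delta$. By \eqref{drho}, varying the supply edge of a negative device gives in the limit a nonzero multiple of $x_i^2$. So {\bf (M2)} implies {\bf (N2)}.

It remains to check {\bf (N1)}. Multiply the rows of \eqref{EV} at the supply vertices by $\delta$. The matrix tends to a block triangular one, whose diagonal blocks are those of the devices and an invertible block independent of $\lambda$. By Lemma \ref{bound}, one eigenvalue per device tends to $0$, and all others have negative real part. For $\lambda=\delta\lambda'$, the Schur complement of $H+\lambda T(\lambda)$ onto the vectors $\eta^i$ is $\delta(\lambda'\sigma-J^*+o(1))$, locally uniformly in $\lambda'$. So the small eigenvalues, divided by $\delta$, converge to those of $\sigma J^*$. By {\bf (M1)}, at most $d$ of them have nonnegative real part. This proves {\bf (N1)}.

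\medskip
{\bf Step 4: closing the network.} By Lemma \ref{ground} there is a stable closed network with two vertices, one of which has level $V$. Attach it to the terminal by Lemma \ref{glue}. This only adds a pendant edge, so the graph stays planar.
\end{proof}

\section{From the network to a domain}\label{sec:dom}
Fix the network of Proposition \ref{net}. Denote its levels by $v_*$, and its volumes and conductances by $p_*=(m_*,\kappa_*)$. From now on $p=(m,\kappa)$ varies freely near $p_*$, without the relation \eqref{vol}. Scaling multiplies $\Gamma$ and $Q$ by the same constant, so we may assume that the volumes are small.

By F\'ary's theorem the graph can be drawn in $\R^2\subset\R^n$ with straight segments that do not cross. Around the $i$th vertex place a smooth convex \emph{chamber} $\omega_i$, whose boundary is flat and orthogonal to each incident segment near the point where that segment leaves it. Dilate the chamber about the vertex so that $|\omega_i|=m_i$. Let $\ell_{ij}$ be the length of the part of the segment $ij$ between the chambers. Surround this part by a circular \emph{channel} whose cross-section has measure $\ep^{n-1}\kappa_{ij}\ell_{ij}$. Round off each junction by adding a fillet of fixed shape, scaled with the radius of the channel.

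For small $\ep$ this gives smooth bounded domains $\Omega_\ep(p)$ which depend smoothly on $p$. We take $D=\ep^{1-n}$ in \eqref{KS2} and write $\cE(w)=D\int|\nabla w|^2dx$. Let $\cI$ send a vector to the function that takes these values on the chambers and vanishes elsewhere. Its adjoint $\cI^*$ takes the chamber averages. Constants below do not depend on $\ep$ or $p$.

\begin{lemm}\label{res}
Fix $r>2$ with $(n-2)r<2n$. Then
\begin{equation}\label{sob}
\|w\|_{L^r}^2\le C(\cE(w)+\|w\|_{L^2}^2).
\end{equation}
Let $\ep\to0$ and let $p$ converge. Let $a_\ep$ be functions between two positive constants, which converge in measure on each channel, stretched transversally by $1/\ep$, to a function $a_{ij}$ of the axial variable. Then
\[
\big\|(1-D\nabla\cdot a_\ep\nabla)^{-1}-\cI(1+\tilde A)^{-1}\cI^*\big\|_{L^2\to L^2}\to0,
\]
where $\tilde A$ is the network operator with conductances $\kappa_{ij}\ell_{ij}/\int_0^{\ell_{ij}}a_{ij}^{-1}ds$. Moreover, if $F_\ep$ is bounded in $L^2$ and $\cI^*F_\ep$ converges, then $(1+A)^{-1}F_\ep$ converges in $L^2$ of each stretched channel to the affine interpolant of its limits in the two chambers.
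\end{lemm}
\begin{proof}
Let $w_i$ be the mean of $w$ on $\omega_i$. The Sobolev--Poincar\'e inequality gives
\[
\|w-w_i\|_{L^r(\omega_i)}\le C\ep^{(n-1)/2}\cE(w)^{1/2}.
\]
Prolong a channel by a fixed length into both chambers, and let $\tilde w$ be $w$ on this cylinder after stretching. Then
\[
\int\big(|\partial_s\tilde w|^2+\ep^{-2}|\nabla'\tilde w|^2\big)\le\cE(w),
\]
and on the prolongation into $\omega_i$ we have
\[
\|\tilde w-w_i\|_{L^r}\le C\ep^{(n-1)(1/2-1/r)}\cE(w)^{1/2}.
\]
So $\|\tilde w\|_{H^1}^2\le C(\cE(w)+\|w\|_{L^2}^2)$, which proves the bound \eqref{sob} on the channels. Each fillet lies in a part of $\Omega_\ep(p)$ which is an $O(\ep)$-dilate of a fixed Lipschitz domain and contains a half ball in the chamber. There the $L^r$ norm of $w$ is at most
\[
C\|w\|_{L^r(\omega_i)}+C\ep^{1-n/2+n/r}\|\nabla w\|_{L^2}.
\]
The exponent is positive, so \eqref{sob} follows.

Now let $F_\ep$ be bounded in $L^2$ with $\cI^*F_\ep\to F$, and let $w_\ep=(1-D\nabla\cdot a_\ep\nabla)^{-1}F_\ep$. Then $\cE(w_\ep)+\|w_\ep\|_{L^2}^2$ is bounded. By the estimates above, along a subsequence $w_\ep-\cI w\to0$ in $L^2$ for a vector $w$. On each stretched channel $\tilde w_\ep$ converges weakly in $H^1$ to a function $w_{ij}(s)$ with end values $w_i$ and $w_j$.

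Use test functions $\varphi$ which are constant on each chamber with its fillets, and depend only on $s$ in the channels. In the limit,
\[
\sum_{ij}\kappa_{ij}\ell_{ij}\int_0^{\ell_{ij}}a_{ij}w_{ij}'\varphi'\,ds+\sum_im_i(w_i-F_i)\varphi_i=0 .
\]
Thus $a_{ij}w_{ij}'$ is constant and $(1+\tilde A)w=F$. As the sequence $F_\ep$ was arbitrary, the convergence holds in operator norm. The case $a_\ep=1$ gives the last assertion.
\end{proof}

Put $R_\ep=(1+A)^{-1}$, and let $R_0$ be its limit from Lemma \ref{res}. Fix $\varrho>\max\{2,r/(r-2)\}$. By \eqref{sob} and Stampacchia's truncation argument, $R_\ep:L^\varrho\to L^\infty$ is uniformly bounded. Interpolation gives $\|R_\ep-R_0\|_{L^\varrho\to L^\varrho}\to0$, uniformly in $p$.

We now perform a Lyapunov--Schmidt reduction. Let $e_1,\dots,e_d$ be an orthonormal basis of the kernel $\cK$ of the network, and identify vectors with their images under $\cI$. For small $x\in\R^d$ and small $b\in L^\varrho$, consider the problem
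\begin{equation}\label{LS}
Av-g(v)+\sum_jy_je_j=b,\qquad \la e_j,v-v_*\ra=x_j\quad(j=1,\dots,d)
\end{equation}
for $v$ and $y\in\R^d$. Write $y_0(x,p)$ for the solution of the same problem on the network with $b=0$.

\begin{lemm}\label{LSl}
Problem \eqref{LS} has a locally unique solution $(v_\ep,y_\ep)(x,p,b)$ on a neighborhood of $(0,p_*,0)$ whose size does not depend on $\ep$. It is smooth in $(x,b)$, and all its derivatives are continuous in $p$. The function $v_\ep$ lies between two positive constants. For $b=0$ we have $y_\ep=\nabla_x\Psi_\ep$ for a function $\Psi_\ep(x,p)$, and $y_\ep\to y_0$ in $C^2$ with respect to $x$, uniformly in $p$.
\end{lemm}
\begin{proof}
Use the unknown $F=(1+A)v\in L^\varrho$, so that the first equation reads
\[
F-(R_\ep F)^k+\sum_jy_je_j=b .
\]
Let $F_*=\cI(v_*^k)$. The complement of the chambers has measure $o(1)$. So the maximum principle and the bound on $R_\ep$ give $R_\ep F_*\ge\min v_*^k-o(1)$. On a ball of fixed radius about $F_*$, the map $F\mapsto(R_\ep F)^k$ therefore has uniformly bounded derivatives of every order. This map and its first derivative differ from those of $F\mapsto(R_0F)^k$ by $o(1)$, uniformly on the ball.

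With $R_0$ in place of $R_\ep$, the pair $(F_*,0)$ is a solution for $(x,p,b)=(0,p_*,0)$. The linearization there is the identity on functions with zero chamber averages. On step functions it is $H$ bordered by a basis of its kernel, composed with $R_0$. Hence it is invertible. The contraction principle now gives existence, uniqueness, uniform bounds on all derivatives, and uniform convergence. Convergence in $C^2$ follows by interpolation. Continuity in $p$ for fixed $\ep$ follows after pulling back to a fixed domain.

Finally, let
\[
E(v)=\frac12\cE(v)+\int\Big(\frac{v^2}2-\frac{v^{k+1}}{k+1}\Big)dx
\]
and $\Psi_\ep(x,p)=-E(v_\ep(x,p,0))$. Then \eqref{LS} gives $\nabla_x\Psi_\ep=y_\ep$.
\end{proof}

Define $\Psi_0$ on the network in the same way. Fix $\Psi_1$ and $\Psi_2$ such that \eqref{cub}, written for the network in the basis $e_j$, realizes $\cU$.

\begin{prop}\label{dom}
For small $\ep$ there are $\bar p$ and sequences $\delta_l\downarrow0$, $p_l\to\bar p$ with the following properties.
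\begin{enumerate}
\item[{\bf (i)}] $\nabla\Psi_\ep(0,p_l)=\delta_l^2\nabla\Psi_1$ and $D^2\Psi_\ep(0,p_l)=\delta_lD^2\Psi_2$.
\item[{\bf (ii)}] $\bar v=v_\ep(0,\bar p,0)$ is a steady state in $\Omega_\ep(\bar p)$, and the functions $\eta_j=\partial_{x_j}v_\ep(0,\bar p,0)$ form a basis of $\ker H$. The only eigenvalue of \eqref{EV} with $\re\lambda\ge0$ is $0$, and its algebraic multiplicity is $d+1$.
\item[{\bf (iii)}] Let $\bar\Gamma$ be the friction of $\bar v$ in the basis $\eta_j$, and let $\bar Q$ be the cubic Taylor term of $\Psi_\ep(\cdot,\bar p)$ at $0$. Then $\bar\Gamma\dot x=\nabla(\bar Q+\Psi_2+\Psi_1)$ realizes $\cU$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $\mathcal J_\ep(p)=(\nabla\Psi_\ep(0,p),D^2\Psi_\ep(0,p))$, also for $\ep=0$. Then $\mathcal J_0(p_*)=0$. We claim that $\mathcal J_0$ is a submersion at $p_*$. The variations in {\bf (N2)} keep $v_*$ a steady state. They leave the first component zero and change the second by minus the variation of $H|_\cK$, which is an arbitrary quadratic form. Varying $m_i$ alone changes the first component by the linear form $\eta\mapsto g(v_{*i})\eta_i$. These forms span the dual of $\cK$, since no level equals $1$. This proves the claim.

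Choose a small closed disc through $p_*$ which $\mathcal J_0$ maps diffeomorphically onto a ball centered at $0$. On this disc $\mathcal J_\ep$ is continuous and converges uniformly to $\mathcal J_0$. By Brouwer's theorem, for small $\ep$ its range contains a fixed neighborhood of $0$. This gives $p_l$ as in {\bf (i)}. Along a subsequence $p_l\to\bar p$, and $\mathcal J_\ep(\bar p)=0$. Note that $\bar p\to p_*$ as $\ep\to0$.

Since $y_\ep$ and $\partial_xy_\ep$ vanish at $(0,\bar p,0)$, the function $\bar v$ is a steady state and $H\eta_j=0$. The $\eta_j$ are independent because $\la e_i,\eta_j\ra=\delta_{ij}$. They span $\ker H$ because the linearization of \eqref{LS} is invertible. As $\ep\to0$, the functions $\bar v$ and $\eta_j$ stay bounded, and $\bar v-v_*$ and $\eta_j-e_j$ tend to $0$ in $L^\varrho$.

In the channels $\bar v$ tends to the affine interpolant of $v_*$. By Lemma \ref{res}, $(1+A_{\bar v})^{-1}$ therefore converges in norm to its network counterpart; this is the origin of the factor $a(v_i,v_j)$. The eigenvalue $0$ is simple for both operators, so the inverses on functions of mean zero converge as well. Hence $\bar\Gamma\to\Gamma$. The cubic Taylor term of $\Psi_0(\cdot,p_*)$ is $Q$, so $\bar Q\to Q$ by Lemma \ref{LSl}. Now {\bf (F1)} gives {\bf (iii)}.

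To count eigenvalues, compose the operator in \eqref{EV} on the right with
\[
\mathcal R_\ep=\operatorname{diag}\big((1+A_{\bar v})^{-1},(1+A)^{-1}\big).
\]
We get $I+B_\ep(\lambda)\mathcal R_\ep$ on $(L^2)^2$, where $B_\ep(\lambda)$ is a matrix of bounded multipliers, affine in $\lambda$. The multipliers converge in $L^{2r/(r-2)}$, and $\mathcal R_\ep:L^2\to L^r$ is uniformly bounded by \eqref{sob}. So this operator function differs from its network counterpart by $o(1)$ in norm, locally uniformly in $\lambda$. The counterpart is the identity on functions with zero chamber averages.

By the operator Rouch\'e theorem \cite{GS}, two such functions have the same total multiplicity of eigenvalues inside any fixed contour that avoids the eigenvalues of the limit. Lemma \ref{bound} and {\bf (N1)} then leave at most $d+1$ eigenvalues with $\re\lambda\ge0$. The eigenspace of $0$ already has dimension $d+1$, which proves {\bf (ii)}.
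\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}
Fix $\ep$ as in Proposition \ref{dom}, and drop it from the notation. For $p$ near $\bar p$ choose diffeomorphisms $\overline{\Omega(\bar p)}\to\overline{\Omega(p)}$ which depend smoothly on $p$, equal the identity at $\bar p$, and preserve the normal direction along the boundary. They turn \eqref{KS2} into a system on a fixed domain, to which Proposition \ref{CM} applies at $(\bar v^k,\bar v)$.

For each $p$ the center manifold has dimension $d+1$. The mass has nonzero derivative in the direction $(\bar v^k,\bar v)$, which is tangent to it at $\bar p$. So the part $\Sigma_p$ of the center manifold with mass $\int\bar v^kdx$ is a locally invariant manifold of dimension $d$. At the steady state, the tangent space of $\Sigma_{\bar p}$ is spanned by the pairs
\begin{equation}\label{tan}
(\dot u_j,\dot v_j)=(k\bar v^{k-1}\eta_j-\mu_j\bar v^k,\ \eta_j-\mu_j\bar v),\qquad \mu_j=\frac{\la\eta_j,1\ra}{\la\bar v,1\ra}.
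\end{equation}

\begin{lemm}\label{red}
There are coordinates $x$ on $\Sigma_p$ in which the flow is
\[
\Gamma(x,p)\dot x=\nabla_x\Psi(x,p).
\]
Here $\Gamma$ and $\partial_x\Gamma$ are continuous near $(0,\bar p)$, and $\Gamma(0,\bar p)=\bar\Gamma$.
\end{lemm}
\begin{proof}
Let $\bar\phi$ be the mean of $\phi=uv^{-k}$, and put
\[
w=\bar\phi^{1/(k-1)}v,\qquad x_j=\la e_j,w-v_*\ra .
\]
Along \eqref{tan}, $\phi$ varies by the constant $(k-1)\mu_j$, and hence $w$ varies by $\eta_j$. Since $\la e_i,\eta_j\ra=\delta_{ij}$, the $x_j$ are coordinates on $\Sigma_p$ for $p$ near $\bar p$.

The first equation of \eqref{KS2} gives $\phi=\bar\phi-A_v^{-1}u_t$, where $A_v^{-1}$ is the inverse on functions of mean zero. Inserting this into the second equation, we obtain
\[
Aw-g(w)=-\bar\phi^{1/(k-1)}\big(\tau v_t+v^kA_v^{-1}u_t\big)=:b .
\]
On $\Sigma_p$ the pair $(u_t,v_t)$ is linear in $\dot x$. So $b=-\mathcal B(x,p)\dot x$, where $\mathcal B(x,p):\R^d\to L^\varrho$ is linear and
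\[
\mathcal B(0,\bar p)\dot x=\sum_j\dot x_j\big(\tau\dot v_j+\bar v^kA_{\bar v}^{-1}\dot u_j\big).
\]
Both $\mathcal B$ and $b$ are $C^1$ in $x$, continuously in $p$, and $b=0$ at $(0,\bar p)$. The function $w$ solves \eqref{LS} with this $b$ and with $y=0$. By uniqueness,
\[
0=y(x,p,b)=\nabla_x\Psi(x,p)-\Big(\int_0^1\partial_by(x,p,sb)\,ds\Big)\mathcal B(x,p)\dot x ,
\]
which defines $\Gamma(x,p)$. Testing the linearization of \eqref{LS} with $\eta_i$ shows that $\partial_by_i(0,\bar p,0)=\la\eta_i,\cdot\,\ra$. Therefore
\[
\Gamma_{ij}(0,\bar p)=\tau\la\eta_i,\dot v_j\ra+\la\bar v^k\eta_i,A_{\bar v}^{-1}\dot u_j\ra ,
\]
which is the friction \eqref{GQ}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $p=p_l$, and set $x=\delta_l\xi$ and $s=\delta_lt$. By Lemma \ref{red},
\[
\frac{d\xi}{ds}=\Gamma(\delta_l\xi,p_l)^{-1}\,\delta_l^{-2}\,\nabla\Psi(\delta_l\xi,p_l).
\]
By Taylor's formula and Proposition \ref{dom} {\bf (i)}, the right-hand side converges in $C^1$ on bounded sets to $\bar\Gamma^{-1}\nabla(\bar Q+\Psi_2+\Psi_1)$. By Proposition \ref{dom} {\bf (iii)} and {\bf (F1)}, it realizes $\cU$ for large $l$. Fix such an $l$, and put $\delta=\delta_l$.

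We obtain a normally attracting invariant copy of $M$ in $\Sigma_{p_l}$, on which the flow is that of $\delta X$ for some $X\in\cU$. Dilate $\Omega(p_l)$ by $D^{-1/2}$ to return to \eqref{KS}, and divide $(u,v)$ by the mass. This defines $\Omega$ and $\iota$. Assertion {\bf (i)} follows from the homogeneity of \eqref{KS} and parabolic regularity.

By homogeneity, it suffices to prove {\bf (ii)} for data of unit mass near $\iota(M)$. For large $l$, the manifold $\iota(M)$ lies well inside the neighborhood of Proposition \ref{CM}. By {\bf (F3)}, solutions on the center manifold which start near $\iota(M)$ stay near it, after normalizing their mass, and converge exponentially to orbits in it. So the tracking in Proposition \ref{CM} holds for all $t\ge1$. The tracking solution has unit mass, because mass is conserved and the difference tends to zero. Combining the two exponential estimates gives the inequality in {\bf (ii)}. Boundedness follows from $W^{1,p_0}\subset L^\infty$.
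\end{proof}

\section{Discussion}\label{sec:dis}
We comment on the two restrictions on $k$ in {\bf (A1)}.

Let $k\le1$. The maximum principle shows that every positive solution of $Av=g(v)$ is constant. For each Neumann eigenvalue $\alpha>0$, the linearization at a constant state gives
\[
(\lambda+\alpha)(\tau\lambda+\alpha+1)=k\alpha ,
\]
whose roots are negative. Thus, at a given mass, the only steady state is the constant one, and it is linearly stable in every domain. The mechanism of this paper is absent. It becomes available as soon as $k>1$, in particular arbitrarily close to $k=1$.

Let $k=2$. Then $a(s,t)=st$, and for $\eta\in\cK$ on a pinned network we have
\[
A_v(\eta/v)=\big(vg'(v)-g(v)\big)\eta=v^2\eta .
\]
It follows that
\[
\Gamma(\zeta,\eta)=(\tau+2)\la\zeta,\eta\ra .
\]
The friction of a pinned network is therefore always symmetric and positive definite, and negative devices do not exist. This explains why Lemma \ref{dev} needs different constructions on the two sides of $k=2$. We do not know whether periodic solutions exist for $k=2$.

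In summary, for $n\ge2$ and $\tau>0$:
\begin{itemize}
\item if $k\le1$, all positive steady states are constant and linearly stable;
\item if $k>1$ and $k\ne2$, every finite-dimensional flow is approximated on an attracting invariant manifold in a suitable domain.
\end{itemize}
Together with the convergence theorem of \cite{DLTW} for local sensing, this suggests that $k=1$ is the dividing value for the behavior of bounded solutions.

\begin{conj}
If $0<k\le1$, then in every smooth bounded domain every global bounded positive solution of \eqref{KS} converges to a constant state.
\end{conj}

\end{document}
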